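# Explosion of branching processes with competition: when the environment matters, and an integral test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous-state branching processes with competition in a Lévy environment. We prove that the environment has no effect on whether explosion is possible, for every branching mechanism, provided the per-capita competition rate drops by at most a bounded amount when the population doubles. This hypothesis is sharp: if unbounded drops are allowed, however slowly they grow, the environment can create or prevent explosion. We also prove a necessary and sufficient integral test for explosion, which resolves the critical window left open by Ma and Zhou.

## 1. Setting and previous results

Consider the equation

$$Y_t=y+S_t-\int_0^t g(Y_s)\,ds+\int_0^tY_{s-}\,dL_s, \tag{1}$$

where

$$S_t=b\int_0^tY_s\,ds+\int_0^t\sqrt{2cY_s}\,dB_s+\int_0^t\!\int_{(0,1)}\!\int_0^{Y_{s-}}\!z\,\tilde\Pi(ds,dz,du)+\int_0^t\!\int_{[1,\infty)}\!\int_0^{Y_{s-}}\!z\,\Pi(ds,dz,du).$$

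Here $b\in\mathbb R$, $c\ge0$, and $B$ is a Brownian motion. The Poisson measure $\Pi$ has intensity $ds\,\mu(dz)\,du$, with $\int(1\wedge z^2)\mu(dz)<\infty$. The *environment* $L$ is a Lévy process with jumps larger than $-1$, and $B,\Pi,L$ are independent. The *competition* $g$ is continuous and nondecreasing, with $g(0)=0$. This is the model of Ma and Zhou [MZ]. Put

$$r(y)=\frac{g(y)}y,\qquad \bar\mu(z)=\mu((z,\infty)),\qquad \phi(\lambda)=-b\lambda+c\lambda^2+\int(e^{-\lambda z}-1+\lambda z1_{\{z<1\}})\mu(dz).$$

Let $\tau_n=\inf\{t:Y_t\ge n\}$ and $\zeta=\lim_n\tau_n$. Equation (1) has a pathwise unique strong solution up to $\zeta$ [PP, Theorem 1], which is strong Markov. We set $Y=\infty$ from $\zeta$ on. By the standard comparison principle, solutions driven by the same noises are ordered as their initial values, and setting $g=0$ increases the solution.

We call (1) **explosive** if $\mathbb P_y(\zeta<\infty)>0$ for some $y>0$. By Lemma 6, this then holds for every $y>0$.

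The best previous results that I know of are the following.

* **General environment, with competition.** Let $\mu(dz)=\bar az^{-1-\alpha}dz$ and, for $\alpha<1$, put
$$c_*=\frac{\bar a\pi}{\alpha\sin\pi\alpha}.$$
For $\alpha<1$, Ma and Zhou [MZ] prove explosion from large initial values if $\limsup g(y)/y^{2-\alpha}<c_*$, and non-explosion if $g(y)\ge c_*y^{2-\alpha}$ for large $y$. For $\alpha\ge1$ there is no explosion. One-sided bounds on $\mu$ suffice. They suggest that the environment can neither cause nor prevent explosion.
* **No environment.** Exact tests are due to Grey [G] for $g=0$ and to Foucart [F] for quadratic $g$; they are the tests displayed in Corollary 2. For $g$ of Lévy–Khintchine form, Foucart and Rebotier [FR] prove explosion when a certain upper limit is below 1, and non-explosion when the corresponding lower limit is above 1.
* **Exact tests with an environment.** These assume that $-\phi$ is the Laplace exponent of a subordinator. Cardona-Tobón and Pardo [CP] treat $g=0$. Leman and Pardo [LP] treat quadratic $g$ in a Brownian environment.

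Related Lyapunov criteria for nonlinear branching processes appear in [LYZ, MYZ]. Yamazato [Y] obtained related transience criteria for storage processes.

## 2. New results

### The role of the environment

Consider the condition

$$K:=\sup\{r(y)-r(y'):\ 1\le y\le y'\le2y\}<\infty. \tag{H}$$

It holds whenever $r$ is, for large $y$, a nondecreasing function plus a bounded one. In particular it holds for every convex $g$, every concave $g$ and every power.

**Theorem 1.** *Assume (H). For every $(b,c,\mu)$ and every environment $L$, equation (1) is explosive if and only if the same equation with $L=0$ is explosive.*

There is no moment or regularity assumption on $\mu$ or $L$. Combining Theorem 1 with [G] and [F] gives the following.

**Corollary 2.** *For every branching mechanism and every Lévy environment:*

*(a) if $g=0$, then (1) is explosive if and only if $\int_{0+}d\lambda/|\phi(\lambda)|<\infty$;*

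*(b) if $g(y)=\kappa y^2$ with $\kappa>0$, then (1) is explosive if and only if*
$$\int_0^1\frac1x\exp\Big(\frac1\kappa\int_x^1\frac{\phi(u)}u\,du\Big)dx<\infty.$$

Competition functions of Lévy–Khintchine form are convex. So for these functions the explosion criteria of [FR] also hold in every Lévy environment.

The bound in (H) cannot be replaced by any unbounded function. In particular, the principle suggested in [MZ] is false in full generality.

**Theorem 3.** *Let $\Omega:(0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. Let $L$ be an environment whose stochastic exponential $\mathcal E$ satisfies $\inf\{t:\mathcal E_t>1\}=0$ a.s., for example a Brownian motion with any drift. Then there are a finite measure $\mu$ and a competition $g$ with*

$$r(y)-r(y')\le\Omega(y)\qquad(1\le y\le y'\le2y) \tag{2}$$

*such that, with $b=c=0$, equation (1) is explosive in the environment $L$ but not with $L=0$.*

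*There is also an equation satisfying (2) that is explosive with $L=0$ but not in a certain mean-zero environment.*

### An integral test

The next result does not need (H). Let $m:[1,\infty)\to(0,\infty)$ be nonincreasing, and suppose that for some $\gamma\in(0,1)$ and $C<\infty$,

$$m(uz)\le Cu^{-\gamma}m(z)\qquad(u,z\ge1). \tag{3}$$

Every regularly varying tail of negative index qualifies. For $d>-\gamma$ put

$$\Lambda(y,d)=\int_1^\infty\Big(1+\frac zy\Big)^{-1-d}m(z)\,dz,\qquad v(y)=\frac1y\int_1^yz\,m(z)\,dz.$$

Let $\delta:[e,\infty)\to\mathbb R$ be continuous and of finite total variation, with $\inf\delta>-\gamma$. Put

$$p(y)=\exp\int_e^y\frac{\delta(u)}u\,du,\qquad \mathcal I=\int_e^\infty\frac{dy}{y\,p(y)}\int_e^y\frac{p(u)}{u\,v(u)}\,du.$$

**Theorem 4.** *In every Lévy environment, the following hold, where the inequalities are required only for large arguments.*

*(i) If $\bar\mu\ge m$, $\ r(y)\le\Lambda(y,\delta(y))+O(1)$ and $\mathcal I<\infty$, then (1) is explosive.*

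*(ii) If $\bar\mu\le m$, $\ r(y)\ge\Lambda(y,\delta(y))-O(1)$ and $\mathcal I=\infty$, then (1) is not explosive.*

*In particular, if $\bar\mu=m$ and $r(y)=\Lambda(y,\delta(y))+O(1)$, then (1) is explosive if and only if $\mathcal I<\infty$.*

For $\alpha<1$, the theorems of [MZ] follow by taking $m$ a power and $\delta$ constant (see Section 6). Their case $\alpha\ge1$ follows from Corollary 2(a) by comparison. Nonconstant $\delta$ resolves the critical window.

**Corollary 5.** *Let $\bar\mu(z)=(\bar a/\alpha)z^{-\alpha}$ for large $z$, with $0<\alpha<1$. Suppose that $q(y)=g(y)/y^{2-\alpha}$ tends to $c_*$ and is monotone, or of finite variation, near infinity. For large $y$ define $\delta(y)$ by*
$$q(y)=(\bar a/\alpha)\,\mathrm B(\alpha+\delta(y),1-\alpha),$$
*where $\mathrm B$ is the Beta function. Then, in every Lévy environment, (1) is explosive if and only if*

$$\int^\infty\exp\Big(-\int^y\frac{\delta(u)}u\,du\Big)\frac{dy}y<\infty.$$

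*For example, if $g(y)=c_*y^{2-\alpha}(1-\kappa/\log y)$ for large $y$, then (1) is explosive if and only if $\kappa>\psi(1)-\psi(\alpha)$, where $\psi=\Gamma'/\Gamma$.*

For $\alpha=1/2$ the threshold is $\log4$.

The factor $v$ matters for tails of index $-1$. Take $\bar\mu(z)=m(z)=(\log z)^a/z$ and $r(y)=\Lambda(y,d/\log y)$ near infinity, with $a,d>0$. Then $v\asymp(\log y)^a$ and $p=(\log y)^d$, so (1) is explosive exactly when $d>1$ and $a>2$.

I do not claim an explicit test for completely arbitrary pairs $(\mu,g)$.

## 3. Preliminaries

Deleting the jumps of $L$ with $|\Delta L|>1/2$ does not change whether (1) is explosive; a similar truncation is used in [MZ]. Indeed, with positive probability, independently of everything else, no such jump occurs before a given time. So explosion of the truncated equation from $y$ implies explosion of the original equation from $y$.

Conversely, if $\zeta<\infty$, there is a rational $t<\zeta$ with no such jump in $(t,\zeta)$. By pathwise uniqueness, the truncated equation started from $Y_t$ at time $t$ then explodes.

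**From now on $|\Delta L|\le1/2$.** Thus $L$ is a drift $\beta t$ plus a square-integrable martingale, with Gaussian coefficient $\sigma$ and Lévy measure $\nu$. The generator of $Y$ is

$$\begin{aligned}\mathcal AV(y)={}&(by-g(y))V'(y)+cyV''(y)+y\int\big[V(y+z)-V(y)-zV'(y)1_{\{z<1\}}\big]\mu(dz)\\&+\beta yV'(y)+\tfrac12\sigma^2y^2V''(y)+\int\big[V(y+yz)-V(y)-yzV'(y)\big]\nu(dz).\end{aligned}$$

Parts (b) and (c) of the next lemma are standard Foster–Lyapunov criteria.

**Lemma 6.** *Let $a>0$, and let $V\in C^2([0,\infty))$ be nonnegative and nondecreasing.*

*(a) If (1) is explosive, then $\sup_y\mathbb P_y(\zeta\le h,\ \inf_tY_t>a)=1$ for every $h>0$.*

*(b) If $V(\infty)=\infty$ and $\mathcal AV\le CV$ on $[a,\infty)$, then (1) is not explosive.*

*(c) If $V$ is bounded, and on $[a,\infty)$ it is strictly increasing with $\mathcal AV\ge c_0>0$, then (1) is explosive.*

*(d) If (1) is explosive, then $\mathbb P_y(\zeta<\infty)>0$ for all $y>0$.*

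*Proof.* (a) Apply Dynkin's formula to a smooth function equal to 0 on $[0,a]$ and to 1 on $[2a,\infty)$, with values in $[0,1]$. This gives $\sup_{y\le a}\mathbb P_y(\tau_{2a}\le t)\le Ct$. By the strong Markov property, infinitely many upcrossings of $[a,2a]$ take infinite time. Hence the indicators of
$$E_n=\{\tau_n<\infty,\ \zeta-\tau_n\le h,\ \inf_{t\ge\tau_n}Y_t>a\}$$
converge a.s. to $1_{\{\zeta<\infty\}}$. By martingale convergence, $\mathbb P_y(E_n\mid\mathcal F_{\tau_n})\to1_{\{\zeta<\infty\}}$ in $L^1$. These conditional probabilities are at most the supremum in (a).

(b) The process $e^{-Ct}V(Y_t)$, stopped on leaving $(a,n)$, is a supermartingale. So $\mathbb P_y(\tau_n\le1,\ \inf Y>a)\le e^CV(y)/V(n)\to0$. Now apply (a).

(c) Start from $y\in(a,n)$. By Dynkin's formula, the exit time from $(a,n)$ has mean at most $\|V\|_\infty/c_0$, and the exit is upward with probability at least $(V(y)-V(a))/\|V\|_\infty$. Let $n\to\infty$.

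(d) By (b) with $V=1+y$, the measure $\mu$ has unbounded support. So from any $y>0$ the process exceeds any given level with positive probability. Conclude by comparison. ∎

## 4. Proof of Theorem 1

We couple the equations with and without environment so that they have identical branching jumps. Their relative distance contracts when the population grows, but expands when it falls. We therefore reset one process to the position of the other at random levels on the way down. The number of resets is not controlled, but their total effect is bounded by the quadratic variation of a martingale.

In this section $C$ depends only on $K$ and $L$.

### Step 1. The coupling

Let $Y$ solve (1). With the same process $S$, built from $Y$, let

$$dZ_t=dS_t-Y_t\,r(Z_t)\,dt. \tag{4}$$

We run the pair only until it leaves a compact subset of $(0,\infty)^2$. Equation (4) is a pathwise ordinary differential equation for $Z-S$. The function $r$ is continuous. Since $g$ is nondecreasing, it satisfies the one-sided Lipschitz bound $r(z)-r(z')\le r(z)(z'-z)/z'$ for $z<z'$. So (4) has a unique solution, which is adapted and has no negative jumps.

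In the clock $\int_0^t(Y_s/Z_s)\,ds$, the process $Z$ has drift $bZ-g(Z)$, diffusion coefficient $2cZ$ and jump kernel $Z\mu(dz)$. This is a time change of Lamperti type. By the representation theorems in [IW, §II.7], the time-changed $Z$ is a stopped solution of (1) with $L=0$, in the time-changed filtration of the whole system. On an enlarged space it can be continued to a full solution. Pathwise uniqueness then identifies its law and gives the strong Markov property in that filtration.

Each coordinate therefore has its *own clock*: $t$ for $Y$, and $\int_0^tY_s/Z_s\,ds$ for $Z$. The difference $D=Y-Z$ satisfies

$$dD_t=-Y_t\big(r(Y_t)-r(Z_t)\big)dt+Y_{t-}\,dL_t. \tag{5}$$

Suppose, for a contradiction, that exactly one of the two equations is explosive. Let $R\in\{Y,Z\}$ be the coordinate following the explosive equation, and let $P$ be the other one. Let $A_t$ be the own clock of $P$.

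Fix $h\in(0,1]$ and $N>y>2$. For the non-explosive equation define
$$u(x)=\mathbb E_x[e^{-\tau_N}],$$
and set $u=0$ on $(-\infty,0]$. Then $u$ is nondecreasing and equals 1 on $[N,\infty)$. Moreover $u(y)\to0$ as $N\to\infty$.

Start from $Y_0=Z_0=y$. The construction *terminates* at the first time $\rho$ at which one of the following holds:

$$t=h,\qquad P_t\ge N,\qquad R_t\le2,\qquad |D_t|\ge Z_t/10.$$

We call the last alternative *failure*. Before $\rho$ we have $0.9<Y/Z<1.1$ and $Y,Z\in(1,2N)$.

### Step 2. Random resets

Let $\xi_0,\xi_1,\dots$ be i.i.d. and independent of the noises. Each equals 0 with probability $1/16$, and is otherwise uniform on $(1/2,3/4)$. Put $T_0=0$.

Given $T_n<\rho$, write $z_n=Z_{T_n}$. The $n$th *trial path* is the solution of (1) and (4) from the current state. It runs until the first time $\sigma_n$ at which a terminal condition holds or $Z\notin(z_n/2,2z_n)$. There are two cases.

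* If $Z$ reaches the level $\xi_nz_n$ strictly before $\sigma_n$, let $T_{n+1}$ be the first such time. Follow the trial path until $T_{n+1}$, and then **reset $P$ to the value of $R$**.
* Otherwise follow the whole trial path and put $T_{n+1}=\sigma_n$.

Values at $T_n$ are taken after any reset. After termination, $T_{n+1}=T_n$, and all errors and increments below are defined to be zero.

Let $\mathcal G_n$ be generated by the noises up to $T_n$ and by $\xi_0,\dots,\xi_{n-1}$. Then $\xi_n$ is independent of $\mathcal G_n$ and the $n$th trial path together. On $\{\xi_n=0\}$ the whole trial path is followed. Hence

$$\sum_n\mathbb E(\sigma_n-T_n)\le16\sum_n\mathbb E(T_{n+1}-T_n)\le16h. \tag{6}$$

There are a.s. finitely many steps. Indeed, $S_t-\int_0^tY_sr(Z_s)\,ds$ has bounded integrands, so it is càdlàg and has a left limit at $\sup_nT_n$. Each nonterminal step changes it by at least $z_n/4\ge1/4$.

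### Step 3. The coupling error

Let
$$e_n=\frac{|D_{T_n}|}{z_n},\qquad \varepsilon_n=\sup_{T_n\le t\le\sigma_n}\frac{|D_t|}{z_n},$$
where the supremum is along the trial path. We claim that

$$\sum_n\mathbb E\varepsilon_n^2\le Ch. \tag{7}$$

Before $\sigma_n$ we have $Y\le3z_n$. By (H), the drift in (5) is at most $3Kz_n$ when $D>0$, and at least $-3Kz_n$ when $D<0$. Integrate (5) from the last time at which $D$ vanished or had the opposite sign, or from $T_n$ if there is no such time. This gives

$$\varepsilon_n\le e_n+\eta_n,\qquad \eta_n:=3K(\sigma_n-T_n)+\frac2{z_n}\sup_{T_n\le t\le\sigma_n}\Big|\int_{T_n}^tY_{s-}\,dL_s\Big|.$$

Doob's inequality and $\sigma_n-T_n\le1$ give $\mathbb E\eta_n^2\le C\,\mathbb E(\sigma_n-T_n)$. By (6), $\sum_n\mathbb E\eta_n^2\le Ch$.

A nonterminal step ends in one of three ways.

* After a reset, $e_{n+1}=0$.
* After an upward exit, $e_{n+1}\le\varepsilon_n/2$.
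* A downward exit requires $\xi_n=0$ and occurs exactly at $z_n/2$, because $Z$ has no negative jumps along the trial path. Then $e_{n+1}\le2\varepsilon_n$.

By independence of $\xi_n$,
$$\mathbb Ee_{n+1}^2\le\Big(\frac14+\frac4{16}\Big)\mathbb E\varepsilon_n^2=\frac12\mathbb E\varepsilon_n^2.$$
The quantity $s_k=(\sum_{n<k}\mathbb E\varepsilon_n^2)^{1/2}$ is finite, and $e_0=0$. Minkowski's inequality gives $s_k\le s_k/\sqrt2+C\sqrt h$, which proves (7).

Failure in step $n$ forces $\varepsilon_n\ge1/20$. Therefore

$$\mathbb P(\text{failure})\le Ch. \tag{8}$$

### Step 4. The effect of one reset

Put $U_t=e^{-A_t}u(P_t)\in[0,1]$. By the strong Markov property, $U$ is a martingale along each trial path. The martingale identity holds at all stopping times, so $U$ is the càdlàg version even if $u$ is not continuous.

Write
$$U_{T_{n+1}}-U_{T_n}=\Delta_n+J_n,$$
where $J_n$ is the jump caused by the reset, if there is one. Optional stopping gives $\mathbb E[\Delta_n\mid\mathcal G_n]=0$.

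Let $\omega_n=\sup_{T_n\le t\le\sigma_n}(U_{T_n}-U_t)$ along the trial path. On $\{\xi_n=0\}$, $\Delta_n$ is the increment of $U$ over the whole trial path. So Doob's inequality gives

$$\mathbb E\omega_n^2\le4\cdot16\,\mathbb E\Delta_n^2. \tag{9}$$

The key estimate is

$$\mathbb EJ_n^+\le8\,\mathbb E[\varepsilon_n\omega_n]. \tag{10}$$

To prove it, condition on $\mathcal G_n$ and on the trial path. Let $w(x)$ be the value $e^{-A_{T_n}}u(x)$ truncated to the interval $[U_{T_n}-\omega_n,\,U_{T_n}]$. The function $w$ is nondecreasing, with total increase at most $\omega_n$.

Suppose the reset occurs at level $\ell\in(z_n/2,3z_n/4)$ and at time $t$. The values $P_t,R_t$ before the reset both lie in $[\ell-\varepsilon_nz_n,\ \ell+\varepsilon_nz_n]$. Also
$$R_t\le1.1\cdot\tfrac34z_n<0.9z_n\le P_{T_n}.$$
If $J_n>0$, then $P_t<R_t$, and so
$$U_{T_n}-\omega_n\le e^{-A_t}u(P_t)\le e^{-A_{T_n}}u(P_t)\le e^{-A_{T_n}}u(R_t)\le U_{T_n}.$$
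In that case the truncation is inactive at both $P_t$ and $R_t$. Therefore, in all cases,
$$J_n^+\le w(\ell+\varepsilon_nz_n)-w(\ell-\varepsilon_nz_n).$$
The integral of the right side over $\ell\in\mathbb R$ is at most $2\varepsilon_nz_n\omega_n$. The level $\xi_nz_n$ has density at most $4/z_n$ on $(z_n/2,3z_n/4)$. This proves (10).

### Step 5. The total effect of the resets

Let $j_k=\sum_{n<k}\mathbb EJ_n^+$ and $x_n=1-U_{T_n}$. Since $x_n-\Delta_n\in[0,1]$,
$$x_{n+1}^2\ge(x_n-\Delta_n)^2-2J_n^+.$$
Taking expectations and summing gives $\sum_{n<k}\mathbb E\Delta_n^2\le1+2j_k$. By (7), (9), (10) and the Cauchy–Schwarz inequality,
$$j_k\le C\sqrt h\,(1+2j_k)^{1/2}.$$
Since $h\le1$, it follows that $j_k\le C\sqrt h$ for all $k$. Bounded convergence now yields $\mathbb EU_\rho\le u(y)+C\sqrt h$. On $\{P_\rho\ge N\}$ we have $U_\rho=e^{-A_\rho}\ge e^{-2}$. Hence

$$\mathbb P(P_\rho\ge N)\le e^2u(y)+C\sqrt h. \tag{11}$$

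### Step 6. Conclusion

The coordinate $R$ is never reset. In its own clock, continued after termination, it is a solution of the explosive equation started from $y$.

Suppose this solution stays above 2 and explodes by time $h/2$. Then $R_\rho\le2$ is impossible. So is $\rho=h$, because $R$ would then have run for at least $0.9h$ units of its own time without exploding. Thus either $P_\rho\ge N$ or failure occurs. By (8) and (11), the solution $\widehat R$ of the explosive equation satisfies
$$\mathbb P_y\big(\zeta\le h/2,\ \inf_t\widehat R_t>2\big)\le e^2u(y)+C\sqrt h.$$
Let $N\to\infty$, and then take the supremum over $y$. Lemma 6(a) gives $1\le C\sqrt h$ for every $h\in(0,1]$, a contradiction. ∎

## 5. Proof of Theorem 3

We build a sequence of narrow bottlenecks in which the mean growth vanishes. Branching noise is too weak to cross them quickly, but the environment is not.

### Construction

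For $k\ge1$ choose $\delta_k\in(0,1/4)$ such that
$$\mathbb P\Big(\sup_{t<2^{-k}}\mathcal E_t>1+4\delta_k\Big)>1-2^{-k}.$$
Let $f_k$ equal 0 on $[0,1+\delta_k]$, equal a constant $w_k>0$ on $[1+2\delta_k,\infty)$, and be linear in between. Put
$$X^k_t=(1-\delta_k)\mathcal E_t\exp\int_0^tf_k\big((1-\delta_k)\mathcal E_s\big)ds.$$
On the event above, $(1-\delta_k)\mathcal E$ spends positive time above $1+2\delta_k$ before time $2^{-k}$. So we can fix $w_k$ large enough that

$$\mathbb P\Big(\int_0^{2^{-k}}X^k_t\,dt>k\Big)>1-2^{-k}. \tag{12}$$

Set $m_1=1$, $M_0=0$ and $y_0=1$. Inductively choose $a_k\ge4y_{k-1}$ large, as specified below, and put
$$y_k=a_k^3,\qquad M_k=M_{k-1}+m_ka_k,\qquad m_{k+1}=1/y_k.$$
Let $\mu$ have mass $m_k$ at $a_k$ for each $k$. Define $r=0$ on $(0,y_1-1]$ and
$$r(y)=M_k-f_k(y/y_k)\quad\text{on }[y_k,\ y_{k+1}-1],$$
and interpolate linearly on each $[y_k-1,y_k]$.

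Take $a_k$ large enough that $M_k\ge w_k+2w_k/\delta_k$ and $\Omega(y_k/2)\ge w_k$. The first inequality makes $g(y)=yr(y)$ nondecreasing. The second gives (2), since $r$ decreases only within the intervals $[y_k,2y_k]$, by a total of $w_k$.

Let $Y^k$ be the process that uses only the branching jumps $a_1,\dots,a_k$, with $r(y)=M_k-f_k(y/y_k)$ on all of $[y_k,\infty)$. Its law does not depend on later choices. With the same noises, $Y=Y^k$ at least until $Y$ reaches $[a_{k+1},\infty)$. We need three estimates, each valid when $a_k$ is large enough.

### (A) Reaching the bottleneck

Start $Y^k$ from $a_k$. On $(a_k/2,\,y_k-1)$, its generator applied to $\log y$ is at least
$$ym_k\log(1+a_k/y)-M_{k-1}-C\ \ge\ \tfrac12m_ka_k-M_{k-1}-C.$$
So the mean exit time from this interval is $O(a_k^{-1}\log a_k)$ as $a_k\to\infty$. Up to the exit, $Y^k_t\ge a_k\mathcal E_te^{-M_{k-1}t}$. Hence the exit is upward with probability tending to 1. For large $a_k$, the process thus reaches $[y_k-1,\infty)$ within time $2^{-k}$ with probability at least $1-2^{-k}$.

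### (B) Crossing with the environment

Start $Y^k$ from $y\ge y_k-1$, and write
$$Y^k_t=Q_t\,\mathcal E_t\exp\int_0^t\big(M_k-r(Y^k_s)\big)ds.$$
Then $Q$ is a local martingale. Since $r\le M_k$ and $\sum_{j\le k}m_ja_j^2\le a_kM_k$,
$$d\langle Q\rangle_t\le a_kM_k\,Q_t\,\mathcal E_t^{-1}dt.$$
As $a_k\to\infty$ we have $a_kM_k/y_k\to0$. Apply Doob's inequality after stopping when $Q>2y$ or when $\mathcal E$ is small. It shows that

$$\sup_{t\le1}|Q_t/y-1|\to0\quad\text{in probability, uniformly in }y\ge y_k-1. \tag{13}$$

We have $M_k-r(x)\ge f_k(x/y_k)\ge0$ for all $x$, and $f_k$ is nondecreasing. So if $Q\ge(1-\delta_k)y_k$ on $[0,1]$, then $Y^k/y_k\ge(1-\delta_k)\mathcal E$, and consequently $Y^k/y_k\ge X^k$, on $[0,1]$. By (12) and (13), for large $a_k$,
$$\mathbb P\Big(m_{k+1}\int_0^{2^{-k}}Y^k_t\,dt>k\Big)\ge1-2^{1-k}.$$
The Poisson points producing jumps of size $a_{k+1}$ are independent of $Y^k$. Hence $Y$ reaches $[a_{k+1},\infty)$ within time $2^{-k}$ with probability at least $1-2^{1-k}-e^{-k}$.

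### (C) Waiting without the environment

Let $L=0$ and start from $y=(1+\delta_k/2)y_k$. Then $Y^k=Q$ until it leaves $[y_k,(1+\delta_k)y_k]$. By (13), which also holds for $L=0$, it stays in this interval until time 1 with probability at least $1/2$ when $a_k$ is large. In this interval the omitted jumps have total rate at most $2y_k\sum_{j>k}m_j\le4$. Therefore $\mathbb P_y(\zeta>1)\ge e^{-4}/2$.

### Conclusion

In the environment $L$, combine (A), (B) and comparison. From any point of $[a_k,\infty)$, the process reaches $[a_{k+1},\infty)$ within time $2^{1-k}$, except with probability at most $3\cdot2^{-k}+e^{-k}$. Both the times and the exceptional probabilities are summable, so (1) is explosive.

For $L=0$, (C) and comparison give $\sup_y\mathbb P_y(\zeta\le1)\le1-e^{-4}/2$. By Lemma 6(a), the equation is not explosive.

For the last assertion, carry out the construction for $L_t=t$, and then set $b=1$. This equation is explosive without environment. Now let $L_t=\mathsf N_t-t$, where $\mathsf N$ is a unit-rate Poisson process. By Section 3 we may delete the jumps of $\mathsf N$. The remaining drift cancels $b$, so the equation is not explosive. ∎

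## 6. Proofs of Theorem 4 and Corollary 5

The Lyapunov function is modelled on Feller's test for diffusions, in the variable $x=\log y$. Write $\delta_x=\delta(e^x)$ and $v_x=v(e^x)$ for $x\ge1$.

### The jump kernel

Let $k_x(ds)$ be the image of $(1+z/y)^{-1}m(z)1_{\{z>1\}}dz$ under $s=\log(1+z/y)$. Then
$$\Lambda(y,\delta_x)=\int e^{-\delta_xs}k_x(ds).$$
For $s\ge\log2$, the measure $k_x$ has density $k_x(s)=y\,m(y(e^s-1))$. We use three estimates:

$$\int_0^{\log2}s\,k_x(ds)\asymp v_x, \tag{14}$$

$$|\log v_{x'}-\log v_x|\le3|x'-x|, \tag{15}$$

$$k_x(s)\le Ce^{-u}e^{-\gamma(s-u)}v_{x+u}\qquad(s\ge\log2,\ 0\le u\le s). \tag{16}$$

Estimate (14) holds because $s\asymp z/y$ for $z\le y$. Monotonicity of $m$ gives $ym(y)\le4v(y)$ for $y\ge e$. Since $\frac d{dx}\log v_x=-1+ym(y)/v(y)$, this proves (15). For $u\le s-\log2$, condition (3) gives
$$k_x(s)\le y\,m(ye^s/2)\le Ce^{-\gamma(s-u)}y\,m(ye^u),$$
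which implies (16). The remaining values of $u$ follow from (15).

### The Lyapunov function

Choose $\gamma'\in(0,\gamma)$ with $\inf\delta>-\gamma'$, and choose $\kappa\in(0,\gamma-\gamma')$. Put
$$\eta(x)=\int_1^\infty e^{-\kappa|x-t|}\,|d\delta_t|.$$
The function $\eta$ is continuous and integrable, and it tends to 0. For $s\ge0$,

$$\eta(x+s)\ge e^{-\kappa s}\eta(x),\qquad|\delta_{x+s}-\delta_x|\le e^{\kappa s}\eta(x). \tag{17}$$

Let $\Theta$ be a large constant, chosen below. Put $\theta_x=\delta_x-\Theta\eta(x)$ in case (i), and $\theta_x=\delta_x+\Theta\eta(x)$ in case (ii). Then $\theta$ is bounded, and $\theta_x\ge-\gamma'$ for large $x$. Define
$$F(x)=\int_1^x\exp\Big(-\int_u^x\theta\Big)\frac{du}{v_u},\qquad V(y)=\int_1^{\log y}F(x)\,dx\quad(y\ge e^2).$$
Extend $V$ to a nonnegative nondecreasing $C^2$ function on $[0,\infty)$. Since $\eta$ is integrable, **$V$ is bounded if and only if $\mathcal I<\infty$.**

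We have $F'=-\theta F+1/v$. By (15), $F(x)\ge c_0/v_x$ for $x\ge2$. Hence

$$|F'|\le CF\quad\text{on }[2,\infty). \tag{18}$$

Note that $yV'(y)=F(x)$ and $y^2V''(y)=F'(x)-F(x)$. By (18), the contributions to $\mathcal AV$ of $b$, $c$, the branching jumps smaller than 1 and the environment are all $O(F(x))$. By Fubini's theorem, for large $y$,
$$\mathcal AV(y)=\int_1^\infty\frac{F(x+\log(1+z/y))}{1+z/y}\,\bar\mu(z)\,dz-r(y)F(x)+O(F(x)).$$
Any bounded range of $z$ also contributes $O(F(x))$. The hypotheses therefore give

$$\mathcal AV\ge\mathcal KF-CF\ \text{ in case (i)},\qquad\mathcal AV\le\mathcal KF+CF\ \text{ in case (ii)}, \tag{19}$$

where
$$\mathcal KF(x)=\int\big[F(x+s)-e^{-\delta_xs}F(x)\big]k_x(ds).$$
By the definition of $F$, we have $\mathcal KF=FG_1+G_2$, with
$$G_1(x)=\int\Big[e^{-\int_x^{x+s}\theta}-e^{-\delta_xs}\Big]k_x(ds),\qquad G_2(x)=\int k_x(ds)\int_0^se^{-\int_{x+u}^{x+s}\theta}\frac{du}{v_{x+u}}.$$

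### The term $G_2$ is of order one

By (14) and (15), the contribution of $s\le\log2$ lies between two positive constants. By (16), for large $x$ the remaining contribution is at most
$$C\int_0^\infty\!\!\int_0^se^{-u}e^{-(\gamma-\gamma')(s-u)}\,du\,ds<\infty.$$
Thus $G_2\asymp1$.

### The term $G_1$ has the required sign

First replace $\theta$ by $\delta$ in $G_1$. By the mean value theorem, (17), (14) and (16), the resulting integral has absolute value at most
$$\eta(x)\int s\,e^{(\kappa+\gamma')s}k_x(ds)\le C_1\eta(x)v_x.$$

Restoring $\theta$ increases the integrand everywhere in case (i), and decreases it everywhere in case (ii). Take $x$ so large that $\Theta\eta(x)\le1$. By (14) and (17), the change coming from $s\le\log2$ alone has size at least $c_1\Theta\eta(x)v_x$.

The constants $C_1,c_1>0$ do not depend on $\Theta$. Choose $\Theta\ge C_1/c_1$. Then, for large $x$, $G_1\ge0$ in case (i) and $G_1\le0$ in case (ii).

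### End of the proof of Theorem 4

In case (i), $F$ is integrable, so $F\to0$ by (18). By (19), $\mathcal AV\ge G_2-CF$ is bounded below by a positive constant for large $y$. Lemma 6(c) gives explosion.

In case (ii), $V\to\infty$. By (18), $F(x)\le C\int_{x-1}^xF\le CV(y)$. So (19) gives $\mathcal AV\le CV$ for large $y$, and Lemma 6(b) gives non-explosion. ∎

### Proof of Corollary 5

Take $m(z)=(\bar a/\alpha)z^{-\alpha}$ and $\gamma=\alpha$. The Beta integral gives, locally uniformly in $d>-\alpha$,
$$\Lambda(y,d)=\frac{\bar a}\alpha\,\mathrm B(\alpha+d,1-\alpha)\,y^{1-\alpha}+O(1),\qquad v(y)\asymp y^{1-\alpha}.$$
At $d=0$ the coefficient is $c_*$. So a small constant $\delta>0$ in Theorem 4(i), and $\delta=0$ in Theorem 4(ii), recover the theorems of [MZ] for $\alpha<1$.

The map $d\mapsto\mathrm B(\alpha+d,1-\alpha)$ is smooth with negative derivative. Hence the function $\delta$ of the corollary is continuous, has finite variation near infinity and tends to 0. Extend it by a constant to $[e,\infty)$.

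Then $p(y)=y^{o(1)}$, so the inner integral in $\mathcal I$ converges to a finite positive limit. Thus $\mathcal I<\infty$ if and only if $\int^\infty dy/(yp(y))<\infty$, and Theorem 4 gives the stated test.

Finally, the logarithmic derivative of $\mathrm B(\alpha+d,1-\alpha)$ at $d=0$ is $-\kappa_\alpha$, where $\kappa_\alpha=\psi(1)-\psi(\alpha)$. In the example,
$$\delta(y)=\frac{\kappa}{\kappa_\alpha\log y}+O\big((\log y)^{-2}\big),\qquad p(y)\asymp(\log y)^{\kappa/\kappa_\alpha}.$$
The integral converges exactly when $\kappa>\kappa_\alpha$. ∎
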